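\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{\bf Products of affine functions and the volume version of Helly's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We give a short proof of the following statement. If $\{P_i:i\in I\}$ is a family of closed half-spaces in $\R^n$ whose intersection $P$ has positive volume, then some $s\ls 2n$ of them satisfy
\begin{equation*}|P_{i_1}\cap\cdots\cap P_{i_s}|\ls (15\sqrt{n})^n\,|P|.\end{equation*}
This contains the theorem of Brazitikos, which gives the bound $(Cn)^n$ with $\alpha n$ half-spaces for some absolute constants $\alpha ,C$. The number $2n$ and the order $\sqrt{n}$ are both best possible. The proof uses John's theorem, Helly's theorem and an averaging argument for a product of $n$ affine functions. It needs neither spectral sparsification nor the Brascamp-Lieb inequality.
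\end{abstract}

\section{Introduction}

By Helly's theorem, a finite family of convex sets in $\R^n$ with empty intersection has at most $n+1$ members whose intersection is already empty. B\'ar\'any, Katchalski and Pach \cite{BKP} found a counterpart in which ``empty'' is replaced by ``of small volume''. For half-spaces it reads as follows.

\smallskip

{\sl For every $n$ there is a constant $C_n$ such that, whenever closed half-spaces $P_i$, $i\in I$, of $\R^n$ intersect in a set $P$ of positive volume, at most $2n$ of them intersect in a set of volume at most $C_n|P|$.}

\smallskip

\noindent The facets of a cube show that fewer than $2n$ half-spaces will not do. The estimate in \cite{BKP} was $C_n\ls n^{2n^2}$. Nasz\'odi \cite{Naszodi} reduced it to $(Cn)^{2n}$ and showed that the exponent cannot go below $n/2$. Brazitikos \cite{Brazitikos} reached $(Cn)^{3n/2}$, a bound that was proved again by Almendra-Hern\'andez, Ambrus and Kendall \cite{AHAK}. The main result of \cite{Brazitikos} is that the exponent drops to $n$ if more half-spaces are allowed.

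\begin{theorem}[Brazitikos]\label{th:braz}
There are absolute constants $\alpha >1$ and $C>0$ such that every family $\{P_i:i\in I\}$ of closed half-spaces in $\R^n$ whose intersection $P$ has positive volume contains $s\ls\alpha n$ members with
\begin{equation}|P_{i_1}\cap\cdots\cap P_{i_s}|\ls (Cn)^n\,|P|.\end{equation}
\end{theorem}

The original proof rests on Srivastava's sparsification of John's decompositions \cite{Srivastava} and on a Brascamp-Lieb inequality for approximate decompositions. The purpose of this note is to give an elementary proof of Theorem \ref{th:braz}. The argument yields the following stronger statement, so one may take $\alpha =2$ and $C=15$.

\begin{theorem}\label{th:main}
Every family $\{P_i:i\in I\}$ of closed half-spaces in $\R^n$ whose intersection $P$ has positive volume contains $s\ls 2n$ members with
\begin{equation}\label{eq:main}|P_{i_1}\cap\cdots\cap P_{i_s}|\ls (15\sqrt{n})^n\,|P|.\end{equation}
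\end{theorem}

Let us compare this with the work that followed \cite{Brazitikos}. Fernandez Vidal, Galicer and Merzbacher \cite{FGM} inserted a stronger sparsification theorem, due to Friedland and Youssef, into the original proof. For $1\ls\delta\ls 2$ they obtained the bound $(Cn^{(3-\delta )/2})^n$ with $\alpha n^{\delta }$ half-spaces. The closest result to ours is due to Friedland \cite{Friedland}, who recently proved the bound $(C\sqrt{n})^n$ with $An$ sets, where $A$ is an absolute constant, in the more general setting of log-concave functions. His proof combines a spectral sparsification theorem that preserves linear constraints with an integral-ratio estimate for functional John ellipsoids. For $2n$ half-spaces, the best earlier bound that we know of is $(Cn)^{3n/2}$; see the account in \cite{Ivanov}.

We now describe the proof. Its outline is that of Nasz\'odi \cite{Naszodi}: put $P$ in John's position, take $n$ contact points $v_1,\ldots ,v_n$ with large determinant, and close up the cone cut out by their half-spaces with $n$ further half-spaces. The new point is that both selections are governed by the function
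\begin{equation}\label{eq:f}f(x)=\prod_{k=1}^n\big (1-\langle x,v_k\rangle \big ).\end{equation}
If the $v_k$ are drawn independently with John's weights, then $f(x)$ has expectation $1$ for every $x$. The maximum of $f$ on $P$ is at most $4^n$ times its average on $P$, so the expected maximum is at most $4^n$. The tangent hyperplane to the level set of $f$ at a maximum point cuts from the cone a simplex that contains $P$ and has volume at most $e^n\max_Pf/|\det (v_1,\ldots ,v_n)|$. By Helly's theorem, this one hyperplane can be replaced by $n$ members of the family.

Taken separately, the ingredients are familiar. The formula \eqref{eq:det} for the second moment of a random determinant is classical; see Pivovarov \cite{Pivovarov}, and Nikolov \cite{Nikolov} for its use with John's weights. Ivanov \cite{Ivanov} uses a form of it in his colorful volume theorem, together with the fact that the average height of a balanced family of half-spaces does not depend on the choice of origin. Inequality \eqref{eq:max-mean} is a crude form of Berwald's inequality \cite{Berwald}, and \eqref{eq:tangent} is the usual optimality condition for a product, as in Nash's bargaining problem \cite{Nash}. All three are proved below in a few lines.

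Section 2 recalls the two classical theorems that we use. Section 3 contains the two selection steps, and Section 4 combines them.

\section{Notation and background}

The standard inner product of $\R^n$ is $\langle\cdot ,\cdot\rangle $, the unit ball and sphere are $B_2^n$ and $S^{n-1}$, and $|\cdot |$ stands for volume, cardinality or absolute value according to the context. A convex body is a compact convex set with an interior point. We use the elementary estimates
\begin{equation}\label{eq:elementary}\frac{n^n}{n!}\ls e^n\qquad\hbox{and}\qquad |B_2^n|\gr\Big (\frac{2}{\sqrt{n}}\Big )^n,\end{equation}
the second of which comes from the inscribed cube.

\smallskip

\noindent {\bf Helly's theorem} \cite{Helly}. {\sl If finitely many convex subsets of $\R^n$ have no common point, then some $n+1$ or fewer of them have no common point.}

\smallskip

\noindent {\bf John's theorem} \cite{John} (see also \cite{Ball}). {\sl Every convex body in $\R^n$ has an invertible affine image $P\supseteq B_2^n$ for which there are points $u_1,\ldots ,u_m\in {\rm bd}(P)\cap S^{n-1}$ and weights $c_1,\ldots ,c_m>0$ with
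\begin{equation}\label{eq:john}\sum_{j=1}^mc_ju_j=0\qquad\hbox{and}\qquad\sum_{j=1}^mc_j\,u_j\otimes u_j=I_n.\end{equation}}

\noindent Such a body $P$ is said to be in John's position, and the points of ${\rm bd}(P)\cap S^{n-1}$ are its contact points. Taking traces in \eqref{eq:john} gives $\sum_jc_j=n$. A hyperplane that supports $P$ at a contact point $u$ also supports $B_2^n$ there, so it is the tangent hyperplane $\{x:\langle x,u\rangle =1\}$. In particular, $\langle x,u\rangle\ls 1$ for all $x\in P$.

\section{Products of affine functions}

Given $v_1,\ldots ,v_n\in\R^n$, we write
\begin{equation}\ell_k(x)=1-\langle x,v_k\rangle ,\qquad f=\ell_1\cdots\ell_n,\qquad D=|\det (v_1,\ldots ,v_n)|.\end{equation}
Note that $f(0)=1$. The first lemma selects the first $n$ half-spaces.

\begin{lemma}\label{lem:first}
A convex body $P\subset\R^n$ in John's position has linearly independent contact points $v_1,\ldots ,v_n$ for which
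\begin{equation}\label{eq:first}\max_Pf\ls (4e)^nD.\end{equation}
\end{lemma}

\begin{proof}
Choose $v_1,\ldots ,v_n$ independently at random, each equal to $u_j$ with probability $c_j/n$. By \eqref{eq:john},
\begin{equation}\label{eq:moments}\E\,v_k=0\qquad\hbox{and}\qquad\E\,(v_k\otimes v_k)=\tfrac{1}{n}I_n.\end{equation}

Fix an outcome and let $z$ be a maximum point of $f$ on $P$. Each $\ell_k$ is affine and non-negative on $P$, so $\ell_k\big (\frac{z+x}{2}\big )\gr\frac{1}{2}\ell_k(z)$ for all $x\in P$. Thus $f\gr 2^{-n}f(z)$ on $\frac{1}{2}(z+P)$, which is a subset of $P$ of volume $2^{-n}|P|$. Since $f\gr 0$ on $P$, we get
\begin{equation}\label{eq:max-mean}\max_Pf\ls\frac{4^n}{|P|}\int_Pf(x)\,dx.\end{equation}
By independence and \eqref{eq:moments}, $\E f(x)=\prod_k(1-\langle x,\E v_k\rangle )=1$ for every $x$. Hence $\E\max_Pf\ls 4^n$.

Next, let $v_{k,i}$ be the $i$-th coordinate of $v_k$. Expanding the determinant over permutations, and using independence and \eqref{eq:moments} again, we find
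\begin{equation}\label{eq:det}\E D^2=\sum_{\pi ,\rho }{\rm sgn}(\pi )\,{\rm sgn}(\rho )\prod_{k=1}^n\E\big (v_{k,\pi (k)}v_{k,\rho (k)}\big )=\frac{n!}{n^n},\end{equation}
because only the terms with $\pi =\rho $ are non-zero. The $v_k$ are unit vectors, so $D\ls 1$ and $\E D\gr\E D^2\gr e^{-n}$.

It follows that $\E\big [(4e)^nD-\max_Pf\big ]\gr 0$, and so some outcome satisfies \eqref{eq:first}. For this outcome $D>0$, since $\max_Pf\gr f(0)=1$.
\end{proof}

The second lemma selects the remaining half-spaces.

\begin{lemma}\label{lem:second}
Let $P$ be a convex body in $\R^n$ which contains the origin and is the intersection of finitely many closed half-spaces $P_i$, $i\in I$. Let $v_1,\ldots ,v_n$ be linearly independent, with $\ell_1,\ldots ,\ell_n\gr 0$ on $P$. Then there is $\tau\subseteq I$ with $|\tau |\ls n$ such that
\begin{equation}\label{eq:second}Q:=\bigcap_{k=1}^n\{\ell_k\gr 0\}\cap\bigcap_{i\in\tau }P_i\qquad\hbox{satisfies}\qquad |Q|\ls\frac{e^n}{D}\,\max_Pf.\end{equation}
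\end{lemma}

\begin{proof}
Let $z$ be a maximum point of $f$ on $P$. Since $f(z)\gr 1$, all $\ell_k(z)$ are positive, and we may set $y_k(x)=\ell_k(x)/\ell_k(z)$. For $x\in P$ and $0\ls t\ls 1$,
\begin{equation*}\prod_{k=1}^n\big (1+t(y_k(x)-1)\big )=\frac{f(z+t(x-z))}{f(z)}\ls 1,\end{equation*}
with equality at $t=0$. Differentiating at $t=0$ gives
\begin{equation}\label{eq:tangent}y_1(x)+\cdots +y_n(x)\ls n\qquad\hbox{for all }x\in P.\end{equation}
In other words, the convex set $H=\{x:y_1(x)+\cdots +y_n(x)>n\}$ and the sets $P_i$, $i\in I$, have no common point. By Helly's theorem, at most $n+1$ of these sets have no common point, and $H$ is one of them because $P\neq\emptyset $. So there is $\tau\subseteq I$ with $|\tau |\ls n$ such that $y_1+\cdots +y_n\ls n$ on $\bigcap_{i\in\tau }P_i$.

The affine map $x\mapsto (y_1(x),\ldots ,y_n(x))$ multiplies volumes by $D/f(z)$. It sends $Q$ into the simplex $\{y\in [0,\infty )^n:y_1+\cdots +y_n\ls n\}$, whose volume is $n^n/n!\ls e^n$. This proves \eqref{eq:second}.
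\end{proof}

\section{Volume approximation with $2n$ half-spaces}

\begin{proof}[Proof of Theorem \ref{th:main}]
There is nothing to prove if $|P|=\infty $. Otherwise $P$ is a closed convex set of finite positive volume, hence a convex body.

Suppose first that $I$ is finite. Ratios of volumes are affinely invariant, so we may take $P$ in John's position. Let $v_1,\ldots ,v_n$ be given by Lemma \ref{lem:first}. As $I$ is finite, the boundary point $v_k$ of $P$ lies on the bounding hyperplane of some $P_i$. This hyperplane supports $P$ at a contact point, so $P_i=\{\ell_k\gr 0\}$. Therefore the set $Q$ of Lemma \ref{lem:second} is an intersection of at most $2n$ members of the family. By \eqref{eq:second}, \eqref{eq:first} and \eqref{eq:elementary},
\begin{equation}\label{eq:finite}|Q|\ls (4e^2)^n\ls (2e^2\sqrt{n})^n\,|B_2^n|\ls (2e^2\sqrt{n})^n\,|P|.\end{equation}

For general $I$, translate so that $0$ is an interior point of $P$, and let $\lambda =1.01$. The compact set ${\rm bd}(\lambda P)$ is disjoint from $P$, so it is covered by finitely many of the open sets $\R^n\setminus P_i$. The intersection $P'$ of the corresponding half-spaces is convex, contains $P$ and misses ${\rm bd}(\lambda P)$. Hence $P\subseteq P'\subseteq\lambda P$. Applying \eqref{eq:finite} to this finite subfamily gives \eqref{eq:main}, because $|P'|\ls\lambda^n|P|$ and $2e^2\lambda <15$.
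\end{proof}

\begin{remark}
Theorem \ref{th:main} remains true for families of closed convex sets. Apply it to all closed half-spaces that contain some member of the family, and replace each selected half-space by a member that it contains.
\end{remark}

\begin{remark}
It is known that the order $\sqrt{n}$ in \eqref{eq:main} cannot be lowered, even if $\alpha n$ half-spaces are allowed for a fixed $\alpha $; see \cite{Naszodi} and \cite[Proposition 4.8]{Friedland}. Here is a standard way to see this. Take the half-spaces $\{x:\langle x,w\rangle\ls 1\}$, $w\in S^{n-1}$, so that $P=B_2^n$ and $|P|\ls (2\pi e/n)^{n/2}$. An intersection $Q$ of $s\ls\alpha n$ of them contains an intersection of $s$ symmetric strips of width $2$, each of standard Gaussian measure greater than $2/3$. \v{S}id\'ak's inequality \cite{Sidak} says that the Gaussian measure of an intersection of symmetric strips is at least the product of their measures. As the Gaussian density is at most $(2\pi )^{-n/2}$, we get
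\begin{equation}|Q|\gr (2\pi )^{n/2}(2/3)^{\alpha n}\gr\Big ((2/3)^{\alpha }\sqrt{n/e}\,\Big )^n\,|P|.\end{equation}
\end{remark}

\footnotesize
\medskip

\noindent {\bf Keywords:} quantitative Helly theorem, volume, John's position, random determinants.

\smallskip

\noindent {\bf 2020 MSC:} Primary 52A35; Secondary 52A23, 52A40.

\end{document}
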